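\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}

\title{Classification of Anosov Maps with One-Dimensional Stable Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed manifold carrying an Anosov map with one-dimensional stable bundle is homeomorphic to an infra-nilmanifold, and the map is leaf conjugate to a hyperbolic endomorphism. This extends the Franks--Newhouse theorem to non-invertible maps. For non-invertible $C^r$ maps ($r>1$) of this kind with a dense stable leaf, the algebraic model and the periodic stable Lyapunov exponents are complete invariants of topological conjugacy. We also prove that every special Anosov map of an infra-nilmanifold, of any stable dimension, is conjugate to its model.
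\end{abstract}

\section{Introduction}

Two classes of uniformly hyperbolic maps are classified without any assumption on the underlying closed manifold. Expanding maps are conjugate to endomorphisms of infra-nilmanifolds, by work of Shub, Franks and Gromov \cite{Shu69,Fra70,Gro81}. Codimension one Anosov diffeomorphisms are conjugate to toral automorphisms, by work of Franks and Newhouse \cite{Fra70,New70}.

Anosov maps \cite{MP75,Prz76} include both classes. They have a stable foliation, but the unstable direction at a point depends in general on its backward orbit. A map for which it does not is called \emph{special}. Apart from diffeomorphisms and expanding maps, Anosov maps are not structurally stable, so their classification must involve moduli.

The existing theory starts from a manifold that is already algebraic. Aoki--Hiraide \cite{AH94} and Sumi \cite{Sum96} classified inverse limits on tori and infra-nilmanifolds. For maps with one-dimensional stable bundle, An--Gan--Gu--Shi \cite{AGGS23} and Gu--Shi \cite{GS22} found that on tori, under an irreducibility condition, the moduli are the stable Lyapunov exponents of periodic orbits. Gu--Li \cite{GL24} characterized conjugacy to the linear part on nilmanifolds in the same terms. They choose that setting because all known Anosov maps live on infra-nilmanifolds, as Smale's conjecture predicts for diffeomorphisms.

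\subsection{The manifold and the algebraic model}

\textbf{Question.} \textit{Must an Anosov map with one-dimensional stable bundle live on an infra-nilmanifold, and be modeled on an algebraic map?}

Our main result answers this affirmatively. All manifolds are connected.

\begin{theorem}\label{thm:main}
Let $f$ be a $C^1$ Anosov map of a closed manifold $M$ with one-dimensional stable bundle. Then there are an infra-nilmanifold $M_0$, a hyperbolic endomorphism $\Psi$ of $M_0$ and a homeomorphism $h:M\to M_0$ with the following properties.
\begin{enumerate}
\item $h$ sends the stable leaves of $f$ to those of $\Psi$, and $hfh^{-1}$ is homotopic to $\Psi$ along stable leaves.
\item The inverse limits of $f$ and $\Psi$ are topologically conjugate. In particular, $f$ is transitive.
\item $f$ is topologically conjugate to $\Psi$ if and only if $f$ is special.
\end{enumerate}
\end{theorem}

For diffeomorphisms this is the Franks--Newhouse theorem. Even then $M$ need not be diffeomorphic to $M_0$ \cite{FJ78}. The other codimension one case, that of one unstable direction, follows from classical foliation theory. Combining the two gives the following.

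\begin{corollary}\label{cor:three}
If a closed $n$-manifold carries an Anosov map with $\dim E^s\in\{0,1,n-1\}$, then it is homeomorphic to an infra-nilmanifold. In particular, this holds for every Anosov map of a closed $3$-manifold.
\end{corollary}

The proofs of the Franks--Newhouse theorem, including Hiraide's proof by a transverse measure \cite{Hir01}, study a codimension one foliation of a compact manifold. In Theorem \ref{thm:main} there is no such foliation: unstable leaves may cross each other in $M$, and the unstable foliation of the universal cover need not be invariant under deck transformations.

We average over backward orbits to obtain a closed $1$-form on $M$, in the spirit of Ruelle--Sullivan \cite{RS75}. It is an eigenvector of the transfer operator. Since $H^1(M;\R)$ is finite-dimensional, its class is also an eigenvector of $f^*$, and this produces a transverse measure for \emph{every} backward orbit. The main step is to show that these measures have full support, without knowing that $f$ is transitive. Global product structure and polynomial growth then follow.

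\begin{remark}
To our recollection, Hiraide announced in research summaries a classification of codimension one Anosov endomorphisms up to homotopy and inverse limit conjugacy, and up to conjugacy for special maps. Those statements should be credited to him. We know of no published proof, and we do not use the announcement.
\end{remark}

\subsection{Rigidity of unstable bundles and stable exponents}

Item 3 of Theorem \ref{thm:main} comes from an argument that works for any stable dimension.

\begin{theorem}\label{thm:special}
A $C^1$ Anosov map of an infra-nilmanifold is special if and only if it is topologically conjugate to a hyperbolic infra-nilmanifold endomorphism.
\end{theorem}

For nilmanifolds this was stated in \cite{MT19}. Gu and Li gave a counterexample to a lemma used there, and proved the statement when the unstable subalgebra is an ideal \cite[Proposition 1.6]{GL24}. Theorem \ref{thm:special} removes that condition.

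Finally we describe the moduli. A \emph{marking} of two Anosov maps $f_1,f_2$ is a choice of lifts to the universal covers, together with an isomorphism of the deck groups that intertwines the induced endomorphisms. If the stable bundles are one-dimensional, a marking gives $f_1$ and $f_2$ the same model $\Psi$. Item 2 of Theorem \ref{thm:main} then matches their periodic orbits.

\begin{theorem}\label{thm:moduli}
Let $f_1,f_2$ be $C^r$ $(r>1)$ Anosov maps of closed manifolds with one-dimensional stable bundles. Assume that $f_1$ is non-invertible and has a dense stable leaf. Then $f_1$ and $f_2$ are topologically conjugate if and only if they have a marking under which matched periodic orbits have equal stable Lyapunov exponents. Every conjugacy is $C^r$ along stable leaves.
\end{theorem}

\begin{corollary}\label{cor:equiv}
Let $f$ be a non-invertible $C^r$ $(r>1)$ Anosov map of a closed manifold, with one-dimensional stable bundle and a dense stable leaf. The following are equivalent:
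\begin{enumerate}
\item $f$ is special;
\item $f$ is topologically conjugate to its model $\Psi$;
\item all periodic orbits of $f$ have the same stable Lyapunov exponent.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:moduli} is due to \cite{GS22} on tori. Corollary \ref{cor:equiv} is due to \cite{AGGS23} on tori and to \cite{GL24} on nilmanifolds, where a dense stable leaf amounts to horizontal irreducibility.

The paper is arranged as follows.

Section \ref{sec:pre} collects facts on inverse limits, holonomy and infra-nilmanifolds.

Section \ref{sec:measure} constructs the transverse measure, proves that it has full support, and deduces the geometry of the universal cover.

Section \ref{sec:model} builds the model and proves Theorems \ref{thm:main} and \ref{thm:special} and Corollary \ref{cor:three}.

Section \ref{sec:moduli} proves Theorem \ref{thm:moduli} and Corollary \ref{cor:equiv}.

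\section{Preliminaries}\label{sec:pre}

The letters $C$ and $K$ denote positive constants that may change from line to line. The length of a curve $c$ is $|c|$. Distances along stable and unstable leaves are $d^s$ and $d^u$. For two maps, $d(\cdot,\cdot)$ is the uniform distance.

\subsection{Anosov maps and inverse limits}

\begin{definition}
A $C^1$ local diffeomorphism $f$ of a closed Riemannian manifold $M$ is \emph{Anosov} if it has a continuous invariant subbundle $E^s$ such that $Df$ uniformly contracts $E^s$ and uniformly expands $TM/E^s$.
\end{definition}

We recall the standard theory \cite{MP75,Prz76,AH94}. The map $f$ is a covering, with $\kappa\ge1$ sheets. The bundle $E^s$ is tangent to a continuous foliation $\F^s$ with $C^1$ leaves. These leaves are Euclidean spaces.

The \emph{inverse limit} is the compact space
\[M_f=\{\hat x=(x_0,x_1,\dots): f(x_{k+1})=x_k\},\]
with the homeomorphism $\hat f(\hat x)=(f(x_0),x_0,\dots)$. The projection $\pr(\hat x)=x_0$ is a locally trivial bundle with totally disconnected fibers, so paths and homotopies lift uniquely. Each $\hat x$ has an unstable space $E^u(\hat x)$, complementary to $E^s(x_0)$, and an unstable leaf
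\[\F^u(\hat x)=\{\hat y: d(x_k,y_k)\to0\}.\]
This leaf is a Euclidean space. It is immersed in $M$ by $\pr$, and the induced metric is complete.

Unstable spaces and local unstable manifolds depend continuously on $\hat x$. Over a small ball, each continuous section of $\pr$ gives a foliation by local unstable manifolds. Together with $\F^s$ it forms a product box. These boxes have uniform size and vary continuously with the section. We call this the \emph{local product structure}.

Let $\pi:\tM\to M$ be the universal cover, with deck group $\Gamma$, and let $F$ be a lift of $f$. Then $F$ is a bi-Lipschitz diffeomorphism, and $F\gamma=\phi(\gamma)F$ for an injective endomorphism $\phi$ of $\Gamma$ whose image has index $\kappa$. The leaves of its foliations $\tF^s$ and $\tF^u$ are the forward and backward asymptotic classes. The map
\[\iota:\tM\to M_f,\qquad \iota(x)=(\pi F^{-k}x)_{k\ge0},\]
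satisfies $\iota F=\hat f\iota$ and respects product boxes. The map $f$ is special if and only if $\Gamma$ preserves $\tF^u$. Being special is therefore invariant under topological conjugacy.

\subsection{Unstable holonomy}

In this subsection $\dim E^s=1$, and for some $0<\theta<1$ we assume
\begin{equation}\label{eq:theta}
\|Df|_{E^s}\|\le\theta,\qquad \|(Df|_{E^u(\hat x)})^{-1}\|\le\theta\quad\text{for all }\hat x.
\end{equation}
Some iterate of $f$ always satisfies this.

A \emph{stable line} in $M_f$ is a lift of a stable leaf. A \emph{stable arc} $\hat J$ is a nondegenerate compact interval in a stable line. We write $J_k=\pr(\hat f^{-k}\hat J)$ and $|\hat J|=|J_0|$, so that $|J_k|\ge\theta^{-k}|J_0|$. The stable arcs of a given length form a compact space.

\begin{definition}
A stable arc $\hat J'$ is an \emph{$R$-image} of $\hat J$ if there is a homeomorphism $\eta:\hat J\to\hat J'$ with $\eta(\hat x)\in\F^u(\hat x)$ and $d^u(\hat x,\eta(\hat x))\le R$ for all $\hat x\in\hat J$. It is an \emph{image} of $\hat J$ if this holds for some $R$.
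\end{definition}

An $R'$-image of an $R$-image is an $(R+R')$-image. The map $\hat f^{-1}$ turns $R$-images into $\theta R$-images.

\begin{lemma}\label{lem:hol}
The following statements hold.
\begin{enumerate}
\item For every $\ell$ there is $\delta>0$ with this property: if $|\hat J|\le\ell$, $\hat x\in\hat J$ and $d^u(\hat x,\hat y)\le\delta$, then $\hat J$ has a $1$-image with $\eta(\hat x)=\hat y$. The same is true in $\tM$.
\item For every $R$ there is $K$ such that all $R$-images of arcs of length at most $1$ have length at most $K$.
\item If $\hat J$ has an image of length greater than $1$, then there is $R$ such that every arc near $\hat J$ has an $R$-image of length greater than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, cover $\hat J$ by a bounded number of product boxes and use the uniform continuity of the local product structure.

For 2, fix $\delta_0$ much smaller than the product boxes, and such that a stable arc of $M$ inside a ball of radius $2\delta_0$ has length at most $1$. Choose $k$ with $\theta^kR\le\delta_0$. Cut $\hat f^{-k}\hat J$ into pieces of length at most $\delta_0$, whose number is bounded in terms of $k$. The corresponding pieces of $\hat f^{-k}\hat J'$ have length at most $1$. This bounds $|J'_k|$, and hence $|J'_0|$.

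For 3, apply $\hat f^{-k}$ in the same way. On each of the finitely many pieces, $\eta$ becomes the projection along unstable plaques between two stable plaques of a product box. By continuity of the boxes, this finite chain of projections is defined for every nearby arc and gives a nearby image. Now apply $\hat f^k$.
\end{proof}

\subsection{Endomorphisms of infra-nilmanifolds}

Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\n$, and let $B\subset\Aut(N)$ be a finite group. A torsion-free cocompact discrete subgroup $\Gamma\subset N\rtimes B$ is called \emph{almost-Bieberbach}, and $\Gamma\backslash N$ is an \emph{infra-nilmanifold}. We take $B$ to be the image of $\Gamma$ in $\Aut(N)$, and give $N$ a metric invariant under $N\rtimes B$. The subgroup $\Gamma_N=\Gamma\cap N$ is a lattice acting by left translations.

\begin{theorem}[\cite{LR85}, see also \cite{Dek96,Dek12}]\label{thm:LR}
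Every finitely generated, torsion-free, virtually nilpotent group is isomorphic to an almost-Bieberbach group $\Gamma$. Every injective endomorphism $\phi$ of $\Gamma$ with image of finite index has the form $\phi(\gamma)=\Psi\gamma\Psi^{-1}$, where $\Psi(x)=aA(x)$ with $a\in N$ and $A\in\Aut(N)$.
\end{theorem}

We call $\Psi$ \emph{hyperbolic} if $D_eA$ has no eigenvalue of modulus one. In that case $\Psi$ has a fixed point \cite[Lemma 1.4]{Sum96}. Conjugating $\Gamma$ and $\Psi$ by a translation, we always arrange that $\Psi\in\Aut(N)$. The induced map of $\Gamma\backslash N$, also written $\Psi$, is a \emph{hyperbolic endomorphism}. It is transitive.

Write $\n=\n^s\oplus\n^u$, $N^s=\exp\n^s$ and $N^u=\exp\n^u$. The stable and unstable leaves in $N$ are the cosets $yN^s$ and $yN^u$. Conjugation by $\Psi$ permutes $B$. Hence $B$ commutes with a power of $\Psi$, so $\Gamma$ preserves both foliations. For the same reason,
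\begin{equation}\label{eq:cosets}
\Gamma=\Gamma_N\cdot\phi^k\Gamma\qquad(k\ge0).
\end{equation}

We will use Green's theorem \cite{AGH63}. In our setting it says the following. Suppose that the image of a subalgebra $\mathfrak g$ in $\n/[\n,\n]$ lies in no proper rational subspace. Then every orbit of $\exp\mathfrak g$ is dense in $\Gamma'\backslash N$, for every subgroup $\Gamma'\subset\Gamma_N$ of finite index.

\begin{definition}
A bi-Lipschitz homeomorphism $T$ of a metric space is \emph{globally hyperbolic} if it has the following two properties.
\begin{itemize}
\item[(S)] For every $R$ there is $K$ such that each sequence $(x_i)_{i\in\Z}$ with $d(Tx_i,x_{i+1})\le R$ stays within distance $K$ of an orbit.
\item[(E)] For all $R,\varepsilon>0$ there is $k$ such that $d(x,y)\le\varepsilon$ whenever $d(T^ix,T^iy)\le R$ for all $|i|\le k$.
\end{itemize}
\end{definition}

If an iterate of $T$ is globally hyperbolic, then so is $T$.

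\begin{lemma}\label{lem:alg}
Let $\Psi$ be a hyperbolic endomorphism.
\begin{enumerate}
\item Multiplication $N^s\times N^u\to N$ is a bijection, and its inverse is polynomial in exponential coordinates.
\item $\Psi:N\to N$ is globally hyperbolic.
\item $\Gamma'yN^u$ is dense in $N$ for every $y\in N$ and every $\Gamma'\subset\Gamma_N$ of finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\n_j$ and $N_j$ be the lower central series. Each $\n_j$ is the sum of its stable and unstable parts.

For 1, write $\log(\exp W^s\exp W^u)=W+P(W)$ for $W=W^s+W^u$. Here $P$ is polynomial, and $P(W)$ modulo $\n_{j+1}$ depends only on $W$ modulo $\n_j$. Such a triangular map has a polynomial inverse.

For 2, left invariance and the exponential map reduce (E) to the same property of $D_e\Psi$. For (S), suppose that the errors $e_i=\Psi(x_i)^{-1}x_{i+1}$ are bounded and lie in $N_j$. Modulo $N_{j+1}$, the equation $u_{i+1}=e_i^{-1}\Psi(u_i)$ is a hyperbolic linear recurrence, so it has a bounded solution $u_i\in N_j$. The errors of the sequence $(x_iu_i)$ are bounded and lie in $N_{j+1}$. Finitely many such corrections give an orbit, with bounds depending only on $R$.

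For 3, the smallest rational subspace of $\n/[\n,\n]$ containing the image of $\n^u$ is invariant. On the quotient, $\Psi$ induces a nonsingular integer matrix whose eigenvalues all have modulus less than one. So the quotient is zero, and Green's theorem applies.
\end{proof}

\section{Transverse measure and global product structure}\label{sec:measure}

In this section $M$ is any closed manifold. We prove the following.

\begin{theorem}\label{thm:cover}
If $\dim E^s=1$, then $\tM$ is contractible, $\Gamma$ has polynomial growth, and $F$ is globally hyperbolic. Moreover, $d^s(x,y)\le Cd(x,y)+C$ on every leaf of $\tF^s$.
\end{theorem}

The subgroup of $\Gamma$ preserving an orientation of $\tF^s$ has index at most two and is mapped into itself by $\phi$. We may replace $\Gamma$ by this subgroup and $F$ by an iterate. So throughout this section \eqref{eq:theta} holds, $E^s$ is oriented by a continuous unit vector field $X$, and $f$ preserves this orientation. Stable arcs are oriented by $X$.

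\subsection{An eigenform of the transfer operator}

Suppose that $\psi:\tM\to\R$ is continuous and that $\psi\circ\gamma-\psi$ is constant for each $\gamma\in\Gamma$. We regard $\omega=d\psi$ as a closed form on $M$. For a path $c$ in $M$, we write $\int_c\omega$ for the increment of $\psi$ along a lift of $c$. By compactness of $M$,
\begin{equation}\label{eq:coarse}
|\psi(x)-\psi(y)|\le Cd(x,y)+C.
\end{equation}

\begin{proposition}\label{prop:form}
There are such a function $\psi$ and a number $0<\lambda<1$ with the following properties.
\begin{enumerate}
\item $\psi$ is nondecreasing on every stable leaf, and nonconstant on some stable leaf.
\item For every path $c$, we have $\int_c\omega=\frac{\lambda}{\kappa}\sum_{c'}\int_{c'}\omega$, where $c'$ runs over the $\kappa$ lifts of $c$ by $f$.
\item $\psi\circ F-\lambda\psi$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a form with measure coefficients.} For a $1$-form $\beta$, put $\T\beta=\sum g^*\beta$, summed over the local inverse branches $g$ of $f$. Since $f$ is $C^1$, the operator $\T$ extends weak-$*$ continuously to forms whose coefficients are measures. Choose a smooth form $\alpha$ with $\alpha(X)\ge1$, and set $\alpha_k=\T^k\alpha$ and $a_k=\alpha_k(X)$.

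Let $g$ be a branch of $f^{-k}$ near $x$, and put $a=\|D_xg(X)\|\ge\theta^{-k}$. Take a backward orbit of $x$ through $g(x)$. Its unstable hyperplane is uniformly transverse to $X$, and $D_xg$ has norm at most $\theta^k$ on it. Thus at $x$ we have
\[g^*\alpha(X)\ge a,\qquad |g^*\alpha|\le Ca,\qquad |g^*d\alpha|\le C\theta^ka.\]
Also $d(g^*\alpha)=g^*d\alpha$ as distributions. Summing over branches gives
\begin{equation}\label{eq:forms}
a_k\ge(\kappa/\theta)^k,\qquad |\alpha_k|\le Ca_k,\qquad |d\alpha_k|\le C\theta^ka_k.
\end{equation}

Let $A_k=\int_Ma_k$ and $\rho=\limsup A_k^{1/k}$. Then $\kappa/\theta\le\rho<\infty$. By Patterson's elementary lemma \cite{Pat76}, there are $b_k>0$ with $b_{k+1}/b_k\to1$ and $\sum b_kA_k\rho^{-k}=\infty$. For $s>\rho$ put
\[\omega_s=\frac{\sum_k b_ks^{-k}\alpha_k}{\sum_k b_ks^{-k}A_k}.\]
These forms are bounded in $L^1$. As $s\downarrow\rho$ the denominator diverges, so any finite set of terms becomes negligible. By \eqref{eq:forms} and $b_{k+1}/b_k\to1$, both $d\omega_s$ and $\T\omega_s-s\omega_s$ tend to $0$ in $L^1$. A weak-$*$ limit point $\omega$ therefore satisfies
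\[d\omega=0,\qquad \T\omega=\rho\omega,\qquad |\omega|\le C\omega(X),\]
and $\omega(X)$ is a probability measure. Its lift to $\tM$ is $d\psi$ for a locally integrable function $\psi$, and each $\psi\circ\gamma-\psi$ is constant almost everywhere.

\emph{Step 2: continuity.} Work in a small chart. Since $|\omega|\le C\omega(X)$, there is an open convex cone $\mathcal C$, containing the values of $X$, such that $\omega(Y)\ge0$ for every constant field $Y\in\mathcal C$. Mollifications of $\psi$ are thus nondecreasing in the directions of $\mathcal C$. For $x$ near the center of the chart, their values at $x$ lie between their averages over two fixed balls, one in $x-\mathcal C$ and one in $x+\mathcal C$. Hence $\psi$ is locally essentially bounded.

Let $o(x)$ be the limit, as $\varepsilon\to0$, of the essential oscillation of $\psi$ on the $\varepsilon$-ball around a lift of $x\in M$. This is a bounded function on $M$. The equation $\T\omega=\rho\omega$ gives
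\[\rho\,o(x)\le\sum_{f(y)=x}o(y)\le\kappa\sup o.\]
Since $\rho>\kappa$, we get $o\equiv0$. So we may take $\psi$ continuous, and 2 holds with $\lambda=\kappa/\rho$.

Short chords of stable leaves lie in $\mathcal C$, so $\psi$ is nondecreasing on stable leaves. In the order defined by $\mathcal C$, all points near $x$ lie between two fixed points of the stable leaf of $x$. If $\psi$ were constant on every leaf, it would therefore be locally constant, contrary to $\omega\ne0$. This proves 1.

\emph{Step 3: cohomology.} The transfer acts on $H^1(M;\R)$, where $\T f^*=\kappa\,\mathrm{Id}$. This space is finite-dimensional, so also $f^*\T=\kappa\,\mathrm{Id}$. Hence $f^*[\omega]=\lambda[\omega]$. This says that $\psi\circ F-\lambda\psi$ is $\Gamma$-invariant, which proves 3.
\end{proof}

\subsection{The measure has full support}

By item 3 of Proposition \ref{prop:form}, $|\int_{f\circ c}\omega-\lambda\int_c\omega|\le C$ for all paths $c$. Therefore the limit
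\[m(\hat J)=\lim_{k\to\infty}\lambda^k\int_{J_k}\omega\]
exists uniformly over all stable arcs of $M_f$. The function $m$ is continuous, nonnegative and additive under subdivision. For some constant $C_0$,
\begin{equation}\label{eq:m}
m(\hat f\hat J)=\lambda m(\hat J),\qquad \Big|m(\hat J)-\int_{J_0}\omega\Big|\le C_0.
\end{equation}
Call $\hat J$ \emph{null} if $m(\hat J)=0$. In that case \eqref{eq:m} gives
\begin{equation}\label{eq:null}
\int_{J_k}\omega\le C_0\quad\text{for all }k\ge0.
\end{equation}

\begin{lemma}\label{lem:m}
The following statements hold.
\begin{enumerate}
\item If $\hat J'$ is an image of $\hat J$, then $m(\hat J')=m(\hat J)$.
\item If $\int_{J_0}\omega=0$, then $\hat J$ is null.
\item Some stable arc is not null.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, when $k$ is large the paths $J_k$ and $J'_k$ have uniformly close parametrizations, and hence uniformly close lifts to $\tM$. By \eqref{eq:coarse} their integrals differ by a bounded amount. Multiply by $\lambda^k$.

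For 2, items 1 and 2 of Proposition \ref{prop:form} give $\int_{J_k}\omega=0$ for all $k$.

For 3, suppose that all arcs are null. Then $\int_J\omega\le C_0$ for every stable arc $J$ of $M$. Item 2 of Proposition \ref{prop:form} improves this bound to $\lambda^kC_0$ for every $k$. So $\psi$ is constant on every stable leaf, a contradiction.
\end{proof}

The next proposition takes the place of Newhouse's transitivity theorem.

\begin{proposition}\label{prop:positive}
No stable arc is null.
\end{proposition}

\begin{proof}
Let $U\subset M_f$ be the set of points having a neighborhood in which every stable arc is null. Put $\Lambda=M_f\setminus U$. Every stable arc contained in $U$ is null, so $\Lambda$ is nonempty by Lemma \ref{lem:m}. It is compact and $\hat f$-invariant. If $\hat y$ lies in the local unstable manifold of $\hat x$, then every small stable arc near $\hat y$ has an image near $\hat x$. Hence $U$ and $\Lambda$ are unions of unstable leaves.

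Let $U^*$ be the union of those stable lines that lie entirely in $U$. This set is $\hat f$-invariant. Let $Z\subset M$ be the union of those stable leaves on which all integrals of $\omega$ vanish. If $\pr(\hat z)\in Z$, then every arc in the stable line of $\hat z$ is null. Every small stable arc near $\hat z$ has an image in this line, so $\hat z\in U$. Thus
\[\pr^{-1}(Z)\subset U^*.\]

Assume from now on that a null arc exists.

\begin{claim*}
The set $Z$ is nonempty, and every null arc contains a point whose unstable leaf meets $U^*$.
\end{claim*}

\begin{proof}[Proof of Claim]
Let $\hat J$ be null. Since $|J_k|\to\infty$, \eqref{eq:null} gives subarcs $I_k\subset J_k$ with $|I_k|\to\infty$ and $\int_{I_k}\omega\to0$. Any limit point of their midpoints belongs to $Z$. By the local product structure, for some $k$ the arc $\hat f^{-k}\hat J$ contains a point whose local unstable manifold meets $\pr^{-1}(Z)$. Apply $\hat f^k$.
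\end{proof}

Let $\mathcal K$ be the set of null arcs of length $1$ that meet $\Lambda$. It is compact.

\begin{claim*}
The set $\mathcal K$ is nonempty.
\end{claim*}

\begin{proof}[Proof of Claim]
Take $\hat x\in\Lambda$, join $x_0$ to $Z$ by a path in $M$, and lift this path starting at $\hat x$. The lift starts in $\Lambda$ and ends in $U$, so some product box meets both sets. Both are unions of unstable leaves, so a single stable plaque meets both. Follow this plaque from a point of $U$ until it first reaches $\Lambda$. The resulting arc is null, by continuity of $m$. A backward iterate of it contains an element of $\mathcal K$.
\end{proof}

\begin{claim*}
There is $R$ such that, for every $\hat J\in\mathcal K$, some subarc of $\hat f\hat J$ has an $R$-image in $\mathcal K$.
\end{claim*}

\begin{proof}[Proof of Claim]
Every image of $\hat f\hat J$ is null and meets $\Lambda$. Suppose that all these images have length at most $1$. Then item 1 of Lemma \ref{lem:hol} can be applied repeatedly with the same $\delta$. So $\hat f\hat J$ has an image through every point of every unstable leaf that meets it. By the first claim, some image meets $U^*$. That image lies in $U$, a contradiction.

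Thus $\hat f\hat J$ has an image of length greater than $1$. By item 3 of Lemma \ref{lem:hol} and compactness of $\mathcal K$, we can take it to be an $R$-image with $R$ independent of $\hat J$. It contains an element of $\mathcal K$.
\end{proof}

We obtain a sequence $\hat J^0,\hat J^1,\dots$ in $\mathcal K$ such that $\hat J^{i+1}$ is an $R$-image of a subarc of $\hat f\hat J^i$. By induction, $\hat f^{-i}\hat J^i$ is an $R_i$-image of a subarc of $\hat J^0$, where
\[R_i=(\theta+\dots+\theta^i)R\le\frac{R}{1-\theta}.\]
By item 2 of Lemma \ref{lem:hol}, the lengths of these arcs are bounded. But $|\hat f^{-i}\hat J^i|\ge\theta^{-i}$. This contradiction proves the proposition.
\end{proof}

\subsection{Geometry of the universal cover}

By item 3 of Proposition \ref{prop:form}, the limit
\[\xi=\lim_{k\to\infty}\lambda^k\,\psi\circ F^{-k}\]
exists uniformly on $\tM$, and $\xi-\psi$ is bounded. So $\xi$ is continuous, satisfies \eqref{eq:coarse}, and obeys $\xi\circ F=\lambda\xi$. The increment of $\xi$ along a stable arc $J$ is $m(\iota J)$.

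By Proposition \ref{prop:positive} and compactness, $m$ has a positive lower bound on the arcs of any given length. Hence $\xi$ maps each stable leaf homeomorphically onto $\R$, and
\begin{equation}\label{eq:qi}
d^s(x,y)\le C|\xi(x)-\xi(y)|+C\qquad\text{for }y\in\tF^s(x).
\end{equation}
For such pairs, $d^s(x,y)$ also tends to $0$ uniformly as $|\xi(x)-\xi(y)|\to0$. Let $\Pi_t(x)$ be the point of $\tF^s(x)$ at which $\xi=t$. It depends continuously on $(t,x)$.

\begin{lemma}\label{lem:gps}
Each level set of $\xi$ is a single unstable leaf. For every $b$ there is $K$ with this property: if $|\xi-t|\le b$ along a path $c$ from $x$ to $y$, then
\[d^u(\Pi_tx,\Pi_ty)\le K(|c|+1).\]
In particular, on unstable leaves a bound on $d$ gives a uniform bound on $d^u$.
\end{lemma}

\begin{proof}
If $y\in\tF^u(x)$, then
\[|\xi(x)-\xi(y)|=\lambda^k|\xi(F^{-k}x)-\xi(F^{-k}y)|\to0\]
by \eqref{eq:coarse}. So $\xi^{-1}(t)$ is a union of unstable leaves. It meets a product box in at most one plaque, so each of these leaves is open in it. It is connected, being equal to $\Pi_t(\tM)$. Hence it is one leaf.

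By \eqref{eq:qi}, each point $z$ of $c$ is joined to $\Pi_tz$ by a stable segment of length bounded in terms of $b$. The local product structure and item 1 of Lemma \ref{lem:hol} give $\delta=\delta(b)>0$ such that $d(z,z')\le\delta$ implies $d^u(\Pi_tz,\Pi_tz')\le1$. Subdividing $c$ proves the estimate. For the last statement, take $c$ to be a minimizing geodesic and use \eqref{eq:coarse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
The bound on $d^s$ follows from \eqref{eq:qi} and \eqref{eq:coarse}. Sliding along stable leaves is a deformation retraction of $\tM$ onto the unstable leaf $W=\xi^{-1}(0)$. So $\tM$ is contractible.

\emph{Polynomial growth} (compare \cite{Fra70,Ham14}). The contraction $F^{-1}$ of $W$ has a fixed point $x_*$. Let $W_1$ be the unit ball around $x_*$ in $W$, let $L$ be a Lipschitz constant of $F^{\pm1}$, and let $n=\dim M$.

For $R\ge2$, choose $k=O(\log R)$ such that $|\xi|\le1$ on $F^kB(x_*,R)$. Each point $x$ of this set is joined to $x_*$, inside the set, by a path of length at most $L^kR$. By Lemma \ref{lem:gps}, $d^u(x_*,\Pi_0x)\le K(L^kR+1)$. Thus $\Pi_0x\in F^jW_1$ for some $j=O(\log R)$ independent of $x$. By \eqref{eq:qi}, $F^kB(x_*,R)$ lies in a neighborhood of $F^jW_1$ of fixed radius.

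The set $F^jW_1$ is covered by $CL^{jn}$ unit balls. Therefore
\[\operatorname{vol}B(x_*,R)\le CL^{kn}L^{jn},\]
which is bounded by a polynomial in $R$. Since $\Gamma$ acts freely and cocompactly, it has polynomial growth.

\emph{Property} (S). Suppose $d(Fx_i,x_{i+1})\le R$ for all $i\in\Z$. The bounds below depend only on $R$. The numbers $e_i=\xi(x_{i+1})-\lambda\xi(x_i)$ are bounded. Put
\[t_i=\xi(x_i)-\sum_{j\ge0}\lambda^je_{i-1-j},\qquad y_i=\Pi_{t_i}(x_i).\]
Then $t_{i+1}=\lambda t_i$, and $d(x_i,y_i)$ is bounded by \eqref{eq:qi}. The points $Fy_i$ and $y_{i+1}$ lie on one unstable leaf at bounded distance, so $d^u(Fy_i,y_{i+1})\le K$ by Lemma \ref{lem:gps}. Hence $F^{-i}y_i$ converges in its leaf as $i\to+\infty$. The limit $y$ satisfies $d^u(F^iy,y_i)\le K/(1-\theta)$ for all $i\in\Z$.

\emph{Property} (E). Suppose $d(F^ix,F^iy)\le R$ for $|i|\le k$. Taking $i=-k$ gives $|\xi(x)-\xi(y)|\le\lambda^k(CR+C)$. So $z=\Pi_{\xi(y)}(x)$ is uniformly $d^s$-close to $x$ when $k$ is large. Then $d(F^kz,F^ky)\le R+1$, and Lemma \ref{lem:gps} gives $d^u(z,y)\le K\theta^k$.
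\end{proof}

\section{Conjugacy with the algebraic model}\label{sec:model}

We return to the original $f$, $F$ and $\Gamma$. The stable dimension is arbitrary unless specified.

\subsection{The model and the inverse limit}

\begin{definition}
A \emph{model} of $f$ consists of the following data:
\begin{itemize}
\item an identification of $\Gamma$ with an almost-Bieberbach group acting on some $N$;
\item a hyperbolic $\Psi\in\Aut(N)$ with $\Psi\gamma\Psi^{-1}=\phi(\gamma)$ for all $\gamma\in\Gamma$;
\item a homeomorphism $H:\tM\to N$ with $HF=\Psi H$, such that $H^{\pm1}$ are uniformly continuous and $d(H,q)<\infty$ for some continuous $\Gamma$-equivariant map $q:\tM\to N$.
\end{itemize}
\end{definition}

Any two such maps $q$ are at bounded distance. So by property (E) of $\Psi$, the first two items determine $H$.

\begin{proposition}\label{prop:model}
If $\dim E^s=1$, or if $M$ is an infra-nilmanifold, then $f$ has a model.
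\end{proposition}

\begin{proof}
Let $\dim E^s=1$. By Theorem \ref{thm:cover}, $M$ is aspherical, so $\Gamma$ is torsion-free. By Gromov's theorem on polynomial growth \cite{Gro81}, $\Gamma$ is virtually nilpotent. Theorem \ref{thm:LR} gives $N$ and an affine map $\Psi(x)=aA(x)$.

Since $N$ is contractible, there is a continuous equivariant map $q:\tM\to N$. It is a quasi-isometry. The function $d(qFx,\Psi qx)$ is $\Gamma$-invariant, hence bounded. Thus $q$ and a quasi-inverse of $q$ send orbits of either system to sequences with uniformly bounded errors for the other.

Suppose that $D_eA$ has an eigenvalue of modulus one. Then some $Y\ne0$ has a bounded full orbit under $D_eA$. For each $t$, the $\Psi$-orbits of $e$ and $\exp tY$ stay at bounded distance. Transport them to $\tM$ and shadow them by $F$-orbits, with a shadowing constant independent of $t$. By (E), the two $F$-orbits coincide. Hence $d(e,\exp tY)$ is bounded independently of $t$, which is false. So $\Psi$ is hyperbolic, and we normalize it to be an automorphism.

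Both $F$ and $\Psi$ are now globally hyperbolic. Let $H(x)$ be the unique point whose $\Psi$-orbit stays at bounded distance from $(qF^ix)_{i\in\Z}$. Shadowing in the other direction gives an inverse of $H$. We have $HF=\Psi H$, and $d(H,q)<\infty$ by (S). If $x,x'$ are close, their $F$-orbits stay within distance $1$ for a long time in both directions. By (E), $Hx$ and $Hx'$ are then close. So $H$ is uniformly continuous, and the same argument applies to $H^{-1}$.

Now let $M=\Gamma\backslash N$, and take $\Psi(x)=aA(x)$ from Theorem \ref{thm:LR}. The lift $F$ descends to the nilmanifold $\Gamma_N\backslash N$. Its linear part there is $x\mapsto aA(x)a^{-1}$, which has the same eigenvalues as $A$. By \cite[Lemmas 1.3, 2.3 and 7.13]{Sum96}, see also \cite[Section 2]{GL24}, the linear part of a nilmanifold Anosov map is hyperbolic, and the lift is conjugate to it by a bi-uniformly continuous homeomorphism at bounded distance from the identity. After normalizing $a=e$, this gives a model.
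\end{proof}

Fix a model. In general $H$ does not commute with $\Gamma$, so we consider all the maps $H_\gamma=\gamma^{-1}H\gamma$. Let
\[\Sigma=\varprojlim\ \phi^k\Gamma\backslash\Gamma.\]
This space is compact, and $\Gamma$ has dense image in it. The uniform measures on the finite quotients define a probability measure $\nu$ on $\Sigma$, invariant under the right action of $\Gamma$. The first two items below are known for tori and nilmanifolds \cite{AGGS23,GL24}.

\begin{lemma}\label{lem:family}
The following statements hold.
\begin{enumerate}
\item $H_\gamma(x)=H(x)s_\gamma(x)$, where $s_\gamma(x)$ lies in a fixed compact subset of $N^s$.
\item There are $\varepsilon_k\to0$ such that $d(H_{\delta\gamma},H_\gamma)\le\varepsilon_k$ for all $\gamma\in\Gamma$ and $\delta\in\phi^k\Gamma$.
\item The family $(H_\gamma)$ extends continuously to a family of homeomorphisms $(H_\sigma)_{\sigma\in\Sigma}$, with $H_{\sigma\gamma}=\gamma^{-1}H_\sigma\gamma$.
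\item If $H$ commutes with $\Gamma_N$, then it commutes with $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d(H_\gamma,q)=d(H,q)$, the elements $s_\gamma(x)=H(x)^{-1}H_\gamma(x)$ lie in a fixed compact subset of $N$. From $\Psi H_\gamma=H_{\phi\gamma}F$ we get
\[\Psi^k(s_\gamma(x))=s_{\phi^k\gamma}(F^kx).\]
So $s_\gamma(x)$ has a bounded forward orbit, which proves 1. The same formula shows that $d(H_\delta,H)\le\varepsilon_k\to0$ for $\delta\in\phi^k\Gamma$. Conjugating by the isometry $\gamma$ gives 2.

The maps $H_\gamma^{-1}$ have a common modulus of continuity. By 2, if $\gamma_j\to\sigma$ in $\Sigma$, then both $H_{\gamma_j}$ and $H_{\gamma_j}^{-1}$ converge uniformly. This gives 3.

For 4, use \eqref{eq:cosets} to write $\gamma=\delta\gamma'$ with $\delta\in\Gamma_N$ and $\gamma'\in\phi^k\Gamma$. Then $H_\gamma=H_{\gamma'}$ is within $\varepsilon_k$ of $H$, for every $k$.
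\end{proof}

Let $\Gamma$ act on $\Sigma\times\tM$ by $(\sigma,x)\mapsto(\sigma\gamma^{-1},\gamma x)$. If $\sigma_k\in\Gamma$ represents the $k$-th coordinate of $\sigma$, then
\[[\sigma,x]\longmapsto(\pi F^{-k}\sigma_kx)_{k\ge0}\]
identifies the quotient with $M_f$. Under this identification $\iota(x)=[e,x]$, and $\iota(\tM)$ is dense. The same description holds for $\Psi$. By Lemma \ref{lem:family},
\begin{equation}\label{eq:invlim}
\hat h[\sigma,x]=[\sigma,H_\sigma x]
\end{equation}
is a homeomorphism between the two inverse limits. It conjugates the shifts on $\iota(\tM)$, and hence everywhere. In particular $f$ is transitive. By item 3 of Lemma \ref{lem:alg}, every unstable leaf is dense in $M_f$.

\subsection{Special Anosov maps}

Hyperbolic endomorphisms are special, and so is every Anosov map conjugate to one. Theorem \ref{thm:special} and item 3 of Theorem \ref{thm:main} therefore follow from Proposition \ref{prop:model} and the next result.

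\begin{theorem}\label{thm:commute}
If $f$ is special and has a model, then $H$ commutes with $\Gamma$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:family}, it suffices to prove that $s_\gamma\equiv e$ for each $\gamma\in\Gamma_N$.

\begin{claim*}
$s_\gamma$ is constant on each unstable leaf.
\end{claim*}

\begin{proof}[Proof of Claim]
Fix $x$. For $u\in N^u$ put $x_u=H^{-1}(H(x)u)$; these points make up $\tF^u(x)$. Since $f$ is special, $H_\gamma$ sends unstable leaves to unstable leaves. Hence
\[H(x)\,u\,s_\gamma(x_u)\in H(x)\,s_\gamma(x)N^u.\]
This says that $s_\gamma(x_u)$ is the $N^s$-component of $u^{-1}s_\gamma(x)$ in $N=N^sN^u$. By Lemma \ref{lem:alg}, it is a polynomial function of $u$. It is also bounded, so it is constant.
\end{proof}

\begin{claim*}
$s_\gamma$ is constant.
\end{claim*}

\begin{proof}[Proof of Claim]
Choose normal subgroups $\Gamma_k$ of finite index in $\Gamma$ with $\Gamma_k\subset\Gamma_N\cap\phi^k\Gamma$. For $\delta\in\Gamma_k$ we have $\gamma\delta\in\Gamma_k\gamma$. So item 2 of Lemma \ref{lem:family} gives, for every $z\in\tM$,
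\begin{equation}\label{eq:almost}
s_\gamma(\delta z)=H_\delta(z)^{-1}H_{\gamma\delta}(z)=a^{-1}s_\gamma(z)\,b,
\end{equation}
where $a$ and $b$ are within $\varepsilon_k$ of $e$.

Take $x,x'\in\tM$. By Lemma \ref{lem:alg}, there are $\delta_k\in\Gamma_k$ and $z_k\in\tF^u(x)$ with $\delta_kH(z_k)\to H(x')$. Since $d(H(\delta_kz_k),\delta_kH(z_k))\le\varepsilon_k$, we get $\delta_kz_k\to x'$. By \eqref{eq:almost} and the first claim, $s_\gamma(\delta_kz_k)\to s_\gamma(x)$. Hence $s_\gamma(x')=s_\gamma(x)$.
\end{proof}

Now $H(\gamma x)=\gamma H(x)s_\gamma$ for all $x$, so $s_{\gamma^j}=s_\gamma^j$. These powers are bounded, which in $N$ forces $s_\gamma=e$.
\end{proof}

\subsection{Leaf conjugacy}

We obtain the homeomorphism by averaging along leaves, a device also used for leaf conjugacies in \cite{Ham13,HH21}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the model from Proposition \ref{prop:model}, and let $M_0=\Gamma\backslash N$. Item 2 is given by \eqref{eq:invlim}, and item 3 by Theorem \ref{thm:commute}. It remains to prove item 1.

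Since $H$ maps stable leaves onto stable leaves, $N^s=\exp\R Y$ for a unit vector $Y$. Each coset $yN^s$ is thus an affine line, and $\Gamma$ acts by affine maps between these lines. For fixed $x$, the points $H_\sigma(x)$ lie in a bounded part of the line $H(x)N^s$. Let
\[\overline H(x)=\int_\Sigma H_\sigma(x)\,d\nu(\sigma)\]
be their barycenter on that line. The map $\overline H$ is continuous. It is $\Gamma$-equivariant, because $H_\sigma(\gamma x)=\gamma H_{\sigma\gamma}(x)$ and $\nu$ is invariant.

On a stable leaf $\ell$, every $H_\sigma$ is a homeomorphism onto the line $H(\ell)$, at uniformly bounded distance from $H|_\ell$. These homeomorphisms therefore have the same orientation, and their average is a homeomorphism from $\ell$ onto $H(\ell)$. Thus $\overline H$ is bijective. It descends to a continuous bijection $h:M\to M_0$, which is a homeomorphism by compactness.

Finally, $\overline HF(x)$ and $\Psi\overline H(x)$ both lie on the line $H(Fx)N^s$. The straight-line homotopy between them descends to the quotients.
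\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
The case $\dim E^s=0$ is \cite{Gro81}; see also \cite{Dek12}. The case $\dim E^s=1$ is Theorem \ref{thm:main}.

If $\dim E^s=n-1$, then $\F^s$ is a codimension one foliation of $M$ by copies of $\R^{n-1}$, so it has no holonomy. A transversely oriented codimension one $C^0$ foliation without holonomy of a closed manifold lifts to a product foliation $\widetilde L\times\R$ of the universal cover \cite{Ima74}, \cite[Chapter VIII]{HH83}. Apply this on a double cover if necessary. Then $\tM\cong\R^n$, and $\Gamma$ acts freely on the leaf space $\R$ because the leaves in $M$ are simply connected. By H\"older's theorem, $\Gamma$ is free abelian. So $M$ is a homotopy torus, and hence is homeomorphic to a torus; see \cite{Luc10}.
\end{proof}

\section{Stable Lyapunov exponents as complete invariants}\label{sec:moduli}

In this section all maps are $C^r$, $r>1$, with one-dimensional stable bundle. We use the standard \emph{affine parameters} on stable leaves (compare \cite{KL91}):
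\[P_x(y)=\int_x^y\ \prod_{k\ge0}\frac{\|Df|_{E^s(f^kz)}\|}{\|Df|_{E^s(f^kx)}\|}\,dz.\]
Here $dz$ is signed arc length, and we regard $P_x(y)$ as a vector in $E^s(x)$. Each $P_x:\F^s(x)\to E^s(x)$ is a $C^r$ diffeomorphism, and it depends continuously on $x$ in the $C^1$ topology on compact sets. The transition maps $P_yP_x^{-1}$ are affine, and $P_{fx}\circ f=Df\circ P_x$. We lift these parameters to $\tM$ and $M_f$. We also use the standard consequence of bounded distortion that unstable holonomies between stable arcs are bi-Lipschitz.

\begin{lemma}\label{lem:dense}
Suppose that $f$ has a dense stable leaf. Then every stable leaf is dense in every connected finite cover of $M$. If $f$ is also non-invertible, then $\bigcup_k\Psi^{-k}\Gamma_N$ is dense in $N$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:main}, we may assume $f=\Psi$. Finitely many stable leaves have dense union in $\Gamma_N\backslash N$, and hence in its horizontal torus. So the image of $\n^s$ lies in no proper rational subspace of $\n/[\n,\n]$. Green's theorem gives the first statement.

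It also follows that the minimal polynomial of the stable eigenvalue $\mu$ annihilates the map induced on $\n/[\n,\n]$. Thus every eigenvalue of $\Psi$ is a product of Galois conjugates of the algebraic integer $\mu$. Since $|\det D_e\Psi|=\kappa>1$, the number $\mu$ is not a unit, and so no eigenvalue is a unit. By \cite[Theorem 1.1]{GL24}, a nilmanifold endomorphism with no unit eigenvalue has dense sets of iterated preimages. This is the second statement.
\end{proof}

Let $f_1,f_2$ be as in Theorem \ref{thm:moduli}, and fix a marking. Their models share $\Gamma$, $N$ and $\Psi$; denote the two conjugacies by $H^1$ and $H^2$. Put
\[G=(H^2)^{-1}H^1,\qquad G_\sigma=(H^2_\sigma)^{-1}H^1_\sigma,\qquad \hat g[\sigma,x]=[\sigma,G_\sigma x].\]
Then $G_\gamma=\gamma^{-1}G\gamma$, and $\hat g$ is the conjugacy of inverse limits that matches the periodic orbits. For each $x$, the points $G_\sigma x$ lie on one stable leaf at uniformly bounded distance from each other. By Theorem \ref{thm:cover}, their $d^s$-distances are uniformly bounded too.

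\subsection{Equal exponents give a conjugacy}

\begin{proposition}\label{prop:suff}
If matched periodic orbits have equal stable exponents, then $G$ is affine on stable leaves and commutes with $\Gamma$.
\end{proposition}

\begin{proof}
As a conjugacy between hyperbolic systems, $\hat g$ is H\"older continuous. The function
\[\log\|Df_2|_{E^s}\|\circ\pr\circ\,\hat g-\log\|Df_1|_{E^s}\|\circ\pr\]
is therefore H\"older, and it has zero sum over every periodic orbit. Since $\hat f_1$ is transitive, Livschitz's theorem \cite[Theorem 19.2.1]{KH95}, applied on the inverse limit as in \cite{GS22}, shows that it is a continuous coboundary. So its Birkhoff sums are bounded.

Given a short stable arc $\hat J$, iterate it backward until its length first exceeds $1$. At that time its length, and the length of its $\hat g$-image, are bounded above and below. Bounded distortion and the bound on Birkhoff sums now give $C^{-1}|\hat J|\le|\hat g\hat J|\le C|\hat J|$.

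Let $\Theta_{\hat x}$ be the restriction of $\hat g$ to the stable line of $\hat x$, written in the affine parameters at $\hat x$ and $\hat g\hat x$. By the bi-Lipschitz bound, there is $\hat x$ at which $\Theta_{\hat x}'(0)$ exists and is nonzero. The map $\Theta_{\hat f_1^{-k}\hat x}$ is a constant multiple of $t\mapsto\Theta_{\hat x}(a_kt)$, where $a_k\to0$. So $\Theta_{\hat y}$ is linear at any limit point $\hat y$ of this backward orbit. Thus $\hat g$ is affine on one stable line. That line is dense in $M_{f_1}$ by Lemma \ref{lem:dense}. By continuity, every $G_\sigma$ is affine on every stable leaf.

\begin{claim*}
If $G_\sigma x=G_{\sigma'}x$, then $G_\sigma=G_{\sigma'}$ on the stable leaf of $x$.
\end{claim*}

\begin{proof}[Proof of Claim]
Put $z=G_\sigma x$. In the parameter $P_z$, the map $T=G_{\sigma'}G_\sigma^{-1}$ is multiplication by a constant $c$. It moves points by a bounded $d^s$-distance. Choose $z_k$ on the leaf of $z$ with $d^s(F_2^kz,F_2^kz_k)=1$. Then $d^s(F_2^kTz_k,F_2^kz_k)\to0$, and therefore
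\[c=\frac{P_{F_2^kz}(F_2^kTz_k)}{P_{F_2^kz}(F_2^kz_k)}\longrightarrow1.\qedhere\]
\end{proof}

Fix $\gamma\in\Gamma_N$. Let $E$ be the closure of $\{[e,\gamma,x]:x\in\tM_1\}$ in the compact space $(\Sigma\times\Sigma\times\tM_1)/\Gamma$. It is the inverse limit of the connected finite covers of $M_1$ given by the subgroups $\phi^k\Gamma\cap\gamma^{-1}(\phi^k\Gamma)\gamma$. By Lemma \ref{lem:dense}, every stable line in $E$ is dense. By the claim, the zero set of the continuous function
\[\Delta[\sigma,\sigma',x]=d(G_\sigma x,G_{\sigma'}x)\]
is a union of stable lines. So either $\Delta\equiv0$ on $E$, or $\Delta\ge c_0>0$ on $E$.

Suppose the second case holds, and orient the stable foliation of $\tM_2$. By connectedness, $G_\gamma x$ lies on the same side of $Gx$ for all $x$. The element $\gamma$ preserves the orientation, since it does so in the model. We have
\[G_{\gamma^j}x=\gamma^{-j}G(\gamma^jx),\qquad G_{\gamma^{j+1}}x=\gamma^{-j}G_\gamma(\gamma^jx).\]
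So the points $G_{\gamma^j}x$ advance along their leaf by at least $c_0$ at each step. This contradicts boundedness.

Hence $G$ commutes with $\Gamma_N$. As in item 4 of Lemma \ref{lem:family}, \eqref{eq:cosets} and the continuity of $G_\sigma$ in $\sigma$ show that $G$ commutes with $\Gamma$.
\end{proof}

\subsection{A conjugacy gives equal exponents}

As in \cite{GS22}, we treat special and non-special maps separately. For special maps we use the density of preimages, following \cite{AGGS23,GL24}.

\begin{lemma}\label{lem:specialexp}
Suppose that $f$ is special, non-invertible, and has a dense stable leaf. Then every periodic stable exponent equals $\log|\mu|$, where $\mu$ is the stable eigenvalue of $\Psi$.
\end{lemma}

\begin{proof}
For $y\in N$ and $x=H^{-1}(y)$, define a homeomorphism of $\R$ by
\[\vartheta_y(t)=\frac{P_x(H^{-1}(y\exp tY))}{P_x(H^{-1}(y\exp Y))}.\]
It depends continuously on $y$. By Theorem \ref{thm:commute}, $\vartheta_{\gamma y}=\vartheta_y$ for $\gamma\in\Gamma_N$. Also $\vartheta_y(t)=\vartheta_{\Psi y}(\mu t)/\vartheta_{\Psi y}(\mu)$. Hence $y\mapsto\vartheta_y$ is invariant under every group $\Psi^{-k}\Gamma_N$. By Lemma \ref{lem:dense}, $\vartheta_y=\vartheta$ is independent of $y$.

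Transition maps are affine, so
\[\vartheta(t+s)-\vartheta(t)=c(t)\vartheta(s),\qquad c(t)\ne0.\]
The monotone function $\vartheta$ is differentiable somewhere. By this identity it is differentiable everywhere, with $\vartheta'(t)=c(t)\vartheta'(0)$. Since $\vartheta$ is not constant, $\vartheta'(0)\ne0$. Thus the conjugacy has a finite nonzero derivative along stable leaves at every point, and so it preserves periodic stable exponents.
\end{proof}

\begin{lemma}\label{lem:nonspecial}
If $f_1$ is not special, then every conjugacy $g$ from $f_1$ to $f_2$ preserves periodic stable exponents.
\end{lemma}

\begin{proof}
Suppose that the exponents at a periodic point $p$ and at $g(p)$ differ. Neither map is special, so we may exchange them and assume that $f_2$ contracts more strongly. In affine parameters at $p$ and $g(p)$, we have $g(at)=bg(t)$ with $0<b<a<1$. Hence $g(t)/t\to0$ as $t\to0$.

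Let $S\subset M_1$ be the set of points where $g$ has derivative zero along the stable leaf. It contains $p$. The map $g$ intertwines unstable holonomies, and these are bi-Lipschitz. So if $x_0\in S$, then $\pr\F^u(\hat x)\subset S$ for every backward orbit $\hat x$ of $x_0$. In particular $S$ is dense.

The set of points with two different unstable spaces is open and nonempty. Choose $x_0\in S$ with backward orbits $\hat x,\hat x'$ such that $E^u(\hat x)\ne E^u(\hat x')$. Take a small disc around $x_0$ in the local unstable manifold of $\hat x'$. Project it to the stable plaque of $x_0$, along the unstable plaques of the product box through $\hat x$. The result is a connected subset of $S$ with more than one point. So $g$ has derivative zero throughout a stable arc, which contradicts injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Given a marking with equal exponents, Proposition \ref{prop:suff} shows that $G$ descends to a conjugacy.

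Conversely, let $g$ be a conjugacy and $\tilde g$ a lift. Put $F_2=\tilde gF_1\tilde g^{-1}$, and identify the deck groups by $\tilde g$. This is a marking, and $G=\tilde g$ by uniqueness of $H^1$. The map $f_2$ is also non-invertible with a dense stable leaf, and it is special exactly when $f_1$ is. By Lemmas \ref{lem:specialexp} and \ref{lem:nonspecial}, matched orbits have equal exponents. By Proposition \ref{prop:suff}, $g$ is affine on stable leaves, and hence $C^r$ along them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
Items 1 and 2 are equivalent by Theorem \ref{thm:main}, and they imply item 3 by Lemma \ref{lem:specialexp}.

Suppose that all periodic stable exponents equal $\log\mu'$, and fix a stable arc $J\subset\tM$. By Livschitz's theorem, $|F^{-k}J|$ is comparable to $(\mu')^{-k}$. The map $H$ is a quasi-isometry, and by Theorem \ref{thm:cover} the stable leaves of $F$ and $\Psi$ are quasi-isometrically embedded. So $|F^{-k}J|$ is also comparable to $|\mu|^{-k}$, and $\mu'=|\mu|$. Theorem \ref{thm:moduli}, applied to $f$ and $\Psi$, gives item 2.
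\end{proof}

\end{document}
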